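# Matrix Completion with Deterministic Sampling: Every Low-Rank Matrix on Every Expander

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efficient exact completion from a fixed sparse pattern has been guaranteed for incoherent matrices and for specially designed patterns. We give a guarantee that assumes nothing about the matrix except its rank. Let $\lambda$ be the normalized second singular value of the pattern. A deterministic polynomial-time algorithm recovers *every* rational matrix of rank $r$ exactly, outside an $O(\lambda r)$ fraction of its rows and columns. For real matrices with arbitrary noise, its error on such a submatrix is at most a constant times the noise level. We then show that the isomeric condition, which is necessary for identifiability, becomes sufficient once it holds with a margin of order $\lambda r$. In that case a randomized algorithm finds the whole matrix in expected time $2^{r/3}$ times a polynomial. Both bounds of order $\lambda r$ are optimal up to constant factors.

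## 1 Introduction

The positions of missing data are seldom decided by independent coin flips. They are usually fixed by a sensor layout, a survey design or the habits of users, and the analyst must work with the pattern at hand. For data in matrix form, this leads to the following question.

**Problem 1.1 (Deterministic Matrix Completion).** A set $\Omega\subseteq[m]\times[n]$ is fixed, and then an adversary chooses a real matrix $L$ of rank at most $r$. How much of $L$ is determined by its entries on $\Omega$, and how much can be computed efficiently?

The theory begun by Candès and Recht [2], whose sample complexity has recently been brought to the optimal order [3], [4], does not address this question, for two reasons.

- It draws $\Omega$ at random after $L$ is chosen.
- It assumes that $L$ is incoherent. Rescaling rows and columns destroys incoherence, although it has no effect on identifiability.

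Liu, Liu, Yuan and Wang [1] asked for conditions that apply to arbitrary matrices and deterministic patterns. They introduced the *isomeric condition* and proved it necessary. Their global recovery theorem also needs a relative condition number above $3/4$. On an $n\times n$ pattern with $d$ entries in each row and column, averaging over the columns shows that this number is at most $d/n$. The theorem therefore requires most entries to be observed.

Sparse patterns have been studied under other restrictions. Algebraic criteria [5], [6] concern generic matrices, and Cosse [7] treats specially structured patterns. The bounds in [8], [9], [10] are approximate and do not vanish for noiseless data. Bhojanapalli and Jain [11] obtain exact recovery on expanders, but assume incoherence and that every $d$ rows of the singular vector matrices are nearly isotropic. Irregular patterns are treated in [12]. Closest to our conclusion, Kelner, Li, Liu, Sidford and Tian [13] recover 99% of the rows and columns of an arbitrary low-rank matrix, using independent batches of random entries. Some hypothesis on the pattern is needed, because the unrestricted problem is computationally hard [14], [15].

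We answer Problem 1.1 in terms of one computable parameter $\lambda$ of the pattern. Every rank-$r$ matrix can be recovered in polynomial time outside an $O(\lambda r)$ fraction of its rows and columns. Isomerism with margin $O(\lambda r)$ determines the rest, and neither bound can be improved by more than a constant factor. In particular, one fixed pattern with $O(nr^2)$ entries recovers 99% of the rows and columns of all $n\times n$ matrices of rank $r$. This count involves no logarithm, coherence or condition number.

The algorithm treats the scale of each row and column as a variable. A badly fitted row is scaled down at a bounded price and is never discarded, so losses do not accumulate over the iterations. Several ingredients are borrowed. Rescaling to bound leverage goes back to Forster [16], and we use it in the form of Cohen et al. [17]. The log-determinant surrogate for rank comes from [18]. Applying expander mixing to squared entries is an idea of [8], and the goal of recovering a large submatrix comes from [13]. The last stage adapts expander decoding [19] and information-set decoding [20].

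## 2 Summary of Main Notations

For a matrix $Z$, we write $Z_i$ for its $i$th row, $Z_{S,T}$ for a submatrix, and $\mathrm{col}(Z)$, $\mathrm{row}(Z)$ for its column and row spaces. The singular values are $\sigma_1(Z)\ge\sigma_2(Z)\ge\cdots$, padded with zeros. The operator, Frobenius and nuclear norms are $\|Z\|$, $\|Z\|_F$ and $\|Z\|_*$. The *leverage* of a subspace at coordinate $i$ is the squared length of the projection of the $i$th basis vector onto it.

A *weighting* is a probability distribution $w$ on $\Omega$, for instance the uniform one. Its row and column marginals are $\pi$ and $\rho$. We assume that they are positive, and write $p$ for their smallest value. Fractions of rows and columns are measured by $\pi$ and $\rho$.

Logarithms are natural, $r\ge1$, and algorithms receive rational inputs. Throughout, $C=10^{15}$. We make no attempt to optimize constants.

## 3 Identifiability Conditions

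### 3.1 Sampling Correlation

The first condition concerns the pattern alone.

**Definition 3.1 (sampling correlation).** The correlation $\lambda(w)$ is the operator norm of the matrix $N$ with entries
$$N_{ij}=\frac{w_{ij}-\pi_i\rho_j}{\sqrt{\pi_i\rho_j}}.$$

Below, $\lambda\in(0,1]$ denotes any upper bound on $\lambda(w)$. For a $d$-regular pattern with uniform weights, $\lambda(w)$ is the second singular value of the pattern divided by $d$. Bipartite Ramanujan graphs, which exist for every degree [21], have $\lambda(w)\le2/\sqrt d$.

The definition does not require regularity. For prescribed marginals, the best weighting can be found by semidefinite programming. Extra observations can be given weight zero, so they never hurt.

### 3.2 Isomeric Margin

In the terminology of [1], $L$ is $\Omega/\Omega^T$-isomeric if no nonzero vector of $\mathrm{col}(L)$ vanishes on the observed positions of a column, and likewise for rows. We measure how robustly this holds.

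**Definition 3.2 (isomeric margin).** The matrix $L$ has margin $\theta$ if all nonzero $x\in\mathrm{col}(L)$ and $y\in\mathrm{row}(L)$ satisfy
$$\sum_{i:\,x_i\ne0}w_{ij}\ge\theta\rho_j\quad\text{for all }j,\qquad \sum_{j:\,y_j\ne0}w_{ij}\ge\theta\pi_i\quad\text{for all }i.$$

Thus isomerism survives the loss of any fraction less than $\theta$ of the observations in a row or column. If $w$ has full support on $\Omega$, having some positive margin is exactly isomerism. The margin is unchanged by rescaling rows and columns. On a $d$-regular pattern with uniform weights, it is at least $1/2$ whenever any $\lceil d/2\rceil$ rows of $L$ span $\mathrm{row}(L)$ and the same holds for columns.

**Theorem 3.1.** *If $L$ has rank $r$ and margin $\theta\ge16C\lambda r$, then no other matrix of rank at most $r$ agrees with $L$ on $\Omega$.*

The order $\lambda r$ is optimal, both here and in Theorem 4.1 below.

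**Theorem 3.2.** *For all $n\ge2r$ there is a pattern with $\lambda(w)=\lambda=1/(n-1)$ on which the following hold.*

1. *Any method that recovers every matrix of rank at most $r$ on some submatrix $S\times T$, with entrywise error below $1/2$, must allow $\pi(S^c)+\rho(T^c)\ge\lambda r/4$.*
2. *Some matrix of rank $r$ and margin $\lambda r$ has a second completion of rank $r$.*

## 4 Theories and Methods

### 4.1 Completion of Arbitrary Matrices

Our main result places no condition on the matrix other than its rank.

**Theorem 4.1.** *There is a deterministic algorithm with the following property. It receives $w$, $\lambda$, $r$, a number $\delta>0$ and observations $(Y_{ij})_{(i,j)\in\Omega}$. Let $L$ be any real matrix of rank at most $r$ with*
$$\sum_{(i,j)\in\Omega}w_{ij}(Y_{ij}-L_{ij})^2\le\delta^2 .$$
*In time polynomial in the input length and $1/p$, the algorithm returns a matrix $X$ of rank at most $1000r$ for which there are sets $S,T$ with*
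$$\pi(S^c),\ \rho(T^c)\le C\lambda r,\qquad \sum_{i\in S,\,j\in T}\pi_i\rho_j(X_{ij}-L_{ij})^2\le10^5\delta^2 .$$

For uniform weights, $1/p\le|\Omega|$. The dependence of the running time on $\delta$ is polylogarithmic, which gives exact recovery.

**Corollary 4.1.** *Suppose that $Y=L$ on $\Omega$, and that the entries of $L$ are fractions with numerators and denominators bounded by $2^\beta$ in absolute value. In time polynomial in the input length, $1/p$ and $\beta$, one can compute a matrix that equals $L$ on a set $S\times T$ with $\pi(S^c),\rho(T^c)\le C\lambda r$.*

On a Ramanujan pattern of degree $O(r^2/\varepsilon^2)$, at most an $\varepsilon$ fraction of the rows and columns is lost. The sets $S,T$ are not part of the output. This is unavoidable, since any unobserved entry can be altered at the cost of one unit of rank.

### 4.2 Completion of Isomeric Matrices

With a margin, the exceptional rows and columns can be repaired.

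**Theorem 4.2.** *In the setting of Corollary 4.1, suppose that $L$ has rank $r$ and margin $\theta\ge16C\lambda r$. Given $r$, $\theta$ and $\beta$, a randomized algorithm outputs $L$, never errs, and has expected running time $\exp(3C\lambda r^2/\theta)$ times a polynomial.*

The exponential factor is at most $2^{r/3}$. The running time is therefore polynomial if $r=O(\log mn)$, and more generally if $\lambda r^2/\theta=O(\log mn)$.

For example, Ramanujan patterns of degree $O(r^2)$ complete all rank-$r$ matrices whose rows and columns are in general position, however coherent or ill-conditioned they are. Theorem 4.2 does not contain the result of [11], because the hypotheses there do not force a large margin.

### 4.3 Optimization Algorithm

Set $k=1000r$ and $K=10^{-10}/\lambda$. Let $\tau$ be the power of two with $\sqrt r/(2\delta)<\tau\le\sqrt r/\delta$.

The state consists of a matrix $X$ of rank at most $k$ and scales $a_i,b_j\le\tau$, which are powers of two. For any matrix $Z$, define
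$$\tilde Z_{ij}=\sqrt{\pi_ia_i}\;Z_{ij}\sqrt{\rho_jb_j},\qquad \|Z\|_\Omega^2=\sum_{(i,j)\in\Omega}\frac{w_{ij}}{\pi_i\rho_j}Z_{ij}^2 .$$
The scaled error is
$$E=\|\tilde Y-\tilde X\|_\Omega^2=\sum_{(i,j)\in\Omega} w_{ij}a_ib_j(Y_{ij}-X_{ij})^2 .$$
The algorithm decreases the nonnegative potential
$$\Phi=E+\log\det(I+\tilde X\tilde X^T)+K\sum_i\pi_i\log\frac{\tau}{a_i}+K\sum_j\rho_j\log\frac{\tau}{b_j}.$$

Let $e_i$ be the contribution of row $i$ to $E$, and let
$$\ell_i=\tilde X_i(I+\tilde X^T\tilde X)^{-1}\tilde X_i^T$$
be its *ridge leverage*. Call $e_i+\ell_i$ the *load* of row $i$. Columns are treated symmetrically.

For factors $A$ and $B$ with $m$ and $n$ rows, put
$$\varphi(A)=\sum_i\frac{\|A_i\|^4}{\pi_i},\qquad \varphi(B)=\sum_j\frac{\|B_j\|^4}{\rho_j}.$$

**Algorithm 1.**

1. Set $X=0$. Give all scales the largest common admissible value for which $E\le1$.
2. If a row has load above $2K\pi_i$, halve $a_i$. If a row has $a_i<\tau$ and load below $K\pi_i/3$, double $a_i$. Do the same for columns, one move at a time, until no move applies.
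3. If $E\le10^4r$, output $X$.
4. Let $M$ be the truncation of the SVD of $\tilde X$ to rank $3r$.
5. Minimize $\|\tilde Y-M-AB^T\|_\Omega$ over factors with $m+n$ columns, subject to
$$\|A\|_F^2,\ \|B\|_F^2\le9\sqrt{rE},\qquad \varphi(A),\ \varphi(B)\le\frac{E}{10\lambda}.$$
6. Let $\Pi$ project onto the $997r$ leading eigenvectors of $A^TA+B^TB$, or onto all of them if there are fewer. Redefine $X$ by $\tilde X=M+A\Pi B^T$, and return to Step 2.

Step 5 is a convex semidefinite program in the Gram matrix of the rows of $A$ and $B$.

## 5 Mathematical Proofs

### 5.1 Notations

The *balanced factors* of a matrix with thin SVD $Z=U\Sigma V^T$ are $A=U\Sigma^{1/2}$ and $B=V\Sigma^{1/2}$. They satisfy $\|A\|_F^2=\|B\|_F^2=\|Z\|_*$. Cauchy–Schwarz gives $\|A_i\|^4\le\|Z_i\|^2\|U_i\|^2$, and hence
$$\varphi(A)\le\sum_i\frac{\|Z_i\|^2\,\|U_i\|^2}{\pi_i}.\tag{1}$$
The symmetric bound holds for $B$.

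We also view rows and columns as the vertices of a bipartite graph with edge weights $w$. The mass $\mu(v)$ of a vertex is $\pi_i$ or $\rho_j$. For a vertex set $\mathcal D$, we write $w(\mathcal D)$ for the weight of the edges inside $\mathcal D$, and $w(v,\mathcal D)$ for the weight of the edges from $v$ into $\mathcal D$.

### 5.2 Basic Lemmas

The pattern enters the proofs only through the following two inequalities.

**Lemma 5.1.** *If $Z=AB^T$, then*
$$\big|\,\|Z\|_\Omega^2-\|Z\|_F^2\,\big|\le\lambda\sqrt{\varphi(A)\varphi(B)}.$$
*For all sets $S$ of rows and $T$ of columns,*
$$w(S\times T)\le\pi(S)\rho(T)+\lambda\sqrt{\pi(S)\rho(T)}.$$

*Proof.* The difference in the first claim equals $\sum_{i,j}N_{ij}\langle x_i,y_j\rangle$, where $x_i=A_i\otimes A_i/\sqrt{\pi_i}$ and $y_j=B_j\otimes B_j/\sqrt{\rho_j}$. Its absolute value is at most $\|N\|(\sum\|x_i\|^2)^{1/2}(\sum\|y_j\|^2)^{1/2}$, as required. For the second claim, test $N$ against the vectors $\sqrt\pi\,1_S$ and $\sqrt\rho\,1_T$. ∎

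The next lemma is due to Cohen et al. [17]. We include a short proof.

**Lemma 5.2.** *Let $\mathcal U\subseteq\mathbb R^m$ have dimension at most $h$, and let $\kappa>0$. There is a diagonal matrix $D$ with entries in $[0,1]$ such that $D\mathcal U$ has leverage at most $\kappa\pi_i$ at every $i$, and $\pi\{i:D_{ii}<1\}\le h/\kappa$.*

*Proof.* Let the columns of $U$ be a basis of $\mathcal U$. For $\varepsilon>0$, the function
$$\log\det\big(\varepsilon I+U^T\mathrm{diag}(x)U\big)-\kappa\sum_i\pi_i\log x_i$$
attains its minimum on $(0,1]^m$, say at $x^\varepsilon$. Put
$$q_i(x,\varepsilon)=x_i\,U_i\big(\varepsilon I+U^T\mathrm{diag}(x)U\big)^{-1}U_i^T .$$
Optimality gives $q_i(x^\varepsilon,\varepsilon)\le\kappa\pi_i$, with equality when $x_i^\varepsilon<1$. Since $\sum_iq_i\le h$, the set $\{i:x^\varepsilon_i<1\}$ has measure at most $h/\kappa$.

Let $\varepsilon\to0$ along a sequence on which this set is constant and $x^\varepsilon$ converges to some $x$. As $q_i$ is nonincreasing in its second argument, $q_i(x,\varepsilon')\le\kappa\pi_i$ for every $\varepsilon'>0$. Letting $\varepsilon'\to0$ proves the claim for $D=\mathrm{diag}(\sqrt x)$. ∎

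Consequently, the sample controls any low-rank matrix outside a few rows and columns.

**Lemma 5.3.** *Let $\mathcal U\subseteq\mathbb R^m$ and $\mathcal V\subseteq\mathbb R^n$ have dimension at most $h$. There are diagonal matrices $D_1,D_2$ with entries in $[0,1]$, equal to $1$ on sets $S_0,T_0$ with $\pi(S_0^c),\rho(T_0^c)\le200\lambda h$, that have the following property. If $\mathrm{col}(Z)\subseteq\mathcal U$ and $\mathrm{row}(Z)\subseteq\mathcal V$, then $Z^\circ=D_1ZD_2$ and its balanced factors $A,B$ satisfy*
$$\varphi(A),\ \varphi(B)\le\frac{\|Z^\circ\|_F^2}{200\lambda},\qquad \|Z_{S_0,T_0}\|_F\le\|Z^\circ\|_F\le1.01\,\|Z\|_\Omega .$$

*Proof.* Apply Lemma 5.2 to both spaces with $\kappa=1/(200\lambda)$. The column and row spaces of $Z^\circ$ lie in $D_1\mathcal U$ and $D_2\mathcal V$, so they inherit the leverage bounds. Inequality (1) gives the first claim. Lemma 5.1 then gives
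$$\tfrac{199}{200}\|Z^\circ\|_F^2\le\|Z^\circ\|_\Omega^2\le\|Z\|_\Omega^2. \qquad∎$$

Rows of small total ridge leverage can carry only a few large singular values.

**Lemma 5.4.** *Suppose that the rows of $Z$ outside $S$ have total ridge leverage at most $r/4$. Then, for all $t\ge1$,*
$$1+\sigma_{t+\lfloor r/2\rfloor}(Z)^2\le2\big(1+\sigma_t(Z_{S,:})^2\big).$$
*Moreover, deleting rows does not increase the ridge leverage of any column.*

*Proof.* Put $G=I+Z^TZ$. The positive semidefinite matrix $G^{-1/2}Z_{S^c,:}^TZ_{S^c,:}G^{-1/2}$ has trace at most $r/4$, so at most $\lfloor r/2\rfloor$ of its eigenvalues exceed $1/2$. Hence $G\preceq2(I+Z_{S,:}^TZ_{S,:})$ as quadratic forms on a subspace of codimension at most $\lfloor r/2\rfloor$. The Courant–Fischer theorem gives the inequality.

The ridge leverage of column $j$ is $1-(G^{-1})_{jj}$. Deleting rows decreases $G$ in the semidefinite order, which proves the second claim. ∎

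### 5.3 Critical Lemmas

The first critical lemma shows that the algorithm cannot stall, whatever the matrix $L$.

**Lemma 5.5.** *Let $L$ be as in Theorem 4.1. If $E>10^4r$ after Step 2, then Steps 4–6 decrease $\Phi$ by at least $0.4E$.*

*Proof.* Since all scales are at most $\tau$, we have $\|\tilde Y-\tilde L\|_\Omega\le\tau\delta\le\sqrt r$.

Apply Lemma 5.3 with
$$\mathcal U=\mathrm{col}(\tilde L)+\mathrm{col}(\tilde X),\qquad \mathcal V=\mathrm{row}(\tilde L)+\mathrm{row}(\tilde X),\qquad h=1001r.$$
Call the rows outside $S_0$ and the columns outside $T_0$ *exceptional*. Each of these two sets has measure at most $\eta_0=3\cdot10^5\lambda r$, and $K\eta_0=3\cdot10^{-5}r$. After Step 2, the loads on either set therefore sum to at most $10^{-4}r$. The lemma also gives
$$\|(\tilde L-\tilde X)^\circ\|_F^2\le1.01^2(\sqrt E+\sqrt r)^2\le2E.\tag{2}$$

*(a) The discarded part $R=\tilde X-M$ is small.* Apply Lemma 5.4 to the exceptional rows, and then to the exceptional columns. This yields
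$$\sigma_{t+r}(\tilde X)^2\le3+4\,\sigma_t(\tilde X_{S_0,T_0})^2\qquad(t\ge1).$$
By (2), the matrix $\tilde X_{S_0,T_0}$ is within squared Frobenius distance $2E$ of a matrix of rank at most $r$. Since $\tilde X$ has at most $k$ nonzero singular values, the Eckart–Young theorem gives
$$\sum_{t>2r}\sigma_t(\tilde X)^2\le3k+8E\le9E.$$
Hence $\|R\|_F^2\le9E$ and $\|R\|^2=\sigma_{3r+1}(\tilde X)^2\le9E/r$.

*(b) The part $R$ is negligible on exceptional rows and columns.* In terms of the SVD of $\tilde X$, we have $\ell_i=\sum_tU_{it}^2\sigma_t^2/(1+\sigma_t^2)$. Therefore
$$\|R_i\|^2\le(1+\|R\|^2)\,\ell_i\le\frac{20KE}{r}\,\pi_i .$$
The same holds for columns. By (1), both balanced factors of $R$ have $\varphi\le20KEk/r$.

Let $R'$ be $R$ with its nonexceptional rows set to zero. Zeroing rows of a factor does not increase $\varphi$, so Lemma 5.1 gives
$$\|R'\|_\Omega^2\le\frac{20KE}{r}(\eta_0+\lambda k)\le7\cdot10^{-4}E.$$
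The same bound holds for the exceptional columns. So the part of $R$ outside $S_0\times T_0$ has $\Omega$-norm at most $0.04\sqrt E$.

*(c) Step 5 has a good feasible point.* Let
$$H=(\tilde L-M)^\circ=(\tilde L-\tilde X)^\circ+R^\circ .$$
Its rank is at most $4r$. By (2) and (a), $\|H\|_F^2\le(\sqrt2+3)^2E\le20E$, and hence $\|H\|_*\le9\sqrt{rE}$. The column and row spaces of $\tilde L-M$ lie in $\mathcal U$ and $\mathcal V$. By Lemma 5.3, the balanced factors of $H$ have $\varphi\le E/(10\lambda)$, so they are feasible.

Put $t_{ij}=(D_1)_{ii}(D_2)_{jj}\in[0,1]$. For $(i,j)\in\Omega$,
$$(\tilde Y-M-H)_{ij}=t_{ij}(\tilde Y-\tilde L)_{ij}+(1-t_{ij})(\tilde Y-\tilde X)_{ij}+(1-t_{ij})R_{ij}.$$
The first term has $\Omega$-norm at most $\sqrt r$. The other two vanish on $S_0\times T_0$. The second has $\Omega$-norm at most $\sqrt r$ by the bound on the loads, and the third has $\Omega$-norm at most $0.04\sqrt E$ by (b).

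The optimal value of Step 5 is thus at most $0.06\sqrt E$. From now on, let $A,B$ be any feasible pair with value at most $0.1\sqrt E$.

*(d) The error drops.* The trace of $A^TA+B^TB$ is at most $18\sqrt{rE}$, so $\|A(I-\Pi)\|^2\le18\sqrt{rE}/(997r)$. Hence $H'=A(I-\Pi)B^T$ satisfies
$$\|H'\|_F^2\le\|A(I-\Pi)\|^2\|B\|_F^2\le0.17E.$$
Projection does not increase row norms, so Lemma 5.1 gives $\|H'\|_\Omega^2\le0.17E+0.1E$. The new scaled error is therefore at most
$$(0.1+\sqrt{0.27})^2E\le0.4E.$$

*(e) The determinant grows little.* Put $F=A\Pi B^T$, so that $\|F\|_*\le\|A\|_F\|B\|_F\le9\sqrt{rE}$. We have
$$(M+F)(M+F)^T\preceq2MM^T+2FF^T .$$
The function $P\mapsto\log\det(I+P)$ is monotone and subadditive on positive semidefinite matrices, and $\log(1+x^2)\le x$ for $x\ge0$. The new log-determinant is therefore at most
$$\log\det(I+2MM^T)+\log\det(I+2FF^T)\le\log\det(I+\tilde X\tilde X^T)+3r+\sqrt2\,\|F\|_* .$$
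The increase is at most $3r+13\sqrt{rE}\le0.2E$.

The scales are unchanged, and the new rank is at most $3r+997r=k$. Together with (d), this proves the lemma. ∎

The second critical lemma corrects a factorization that is wrong in a few unknown places. Write $L_{ij}=\langle u_i^*,v_j^*\rangle$ with vectors in $\mathbb R^r$, where $r=\mathrm{rank}(L)$. Given candidate vectors $u_i,v_j\in\mathbb R^r$, call a vertex *wrong* if its candidate differs from its true vector. Call an edge *violated* if $\langle u_i,v_j\rangle\ne L_{ij}$. Consider the following two phases.

- *Erase.* Repeatedly erase a vertex $v$ whose edges that are violated, or that lead to erased vertices, have total weight at least $\theta\mu(v)/2$.
- *Refill.* Repeatedly choose an erased vertex $v$ that sends weight less than $\theta\mu(v)$ to erased vertices. Solve for its vector from its edges to unerased vertices, and restore it.

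**Lemma 5.6.** *Suppose that $L$ has margin $\theta\ge8\lambda$, and that the set $\mathcal B$ of wrong vertices has mass at most $\theta/8$. Then the first phase erases every wrong vertex, and the second restores all true vectors.*

*Proof.* By Lemma 5.1, every nonempty vertex set $\mathcal D$ of mass at most $\theta/2$ satisfies
$$w(\mathcal D)\le\frac{\mu(\mathcal D)^2}{4}+\frac{\lambda\mu(\mathcal D)}2<\frac{\theta\mu(\mathcal D)}4.\tag{3}$$

*The erased set is small.* Starting from $\mathcal B$, keep adding a vertex $v$ that sends weight at least $\theta\mu(v)/2$ into the current set. We claim that the final set $\bar{\mathcal B}$ has mass at most $2\mu(\mathcal B)$.

Otherwise, let $\mathcal D=\mathcal D'\cup\{v\}$ be the first set of larger mass. If $\mu(v)\ge\mu(\mathcal D')$, then Lemma 5.1 gives
$$w(v,\mathcal D')\le\mu(v)\big(\mu(\mathcal D')+\lambda\big)<\theta\mu(v)/2,$$
and $v$ would not have been added. So $\mu(\mathcal D)\le4\mu(\mathcal B)\le\theta/2$. By construction,
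$$w(\mathcal D)\ge\tfrac\theta2\big(\mu(\mathcal D)-\mu(\mathcal B)\big)>\tfrac\theta4\mu(\mathcal D),$$
which contradicts (3).

Every violated edge at a correct vertex leads into $\mathcal B$. By induction, every erased vertex lies in $\bar{\mathcal B}$, whose mass is at most $\theta/4$.

*No wrong vertex survives.* Let $\mathcal B'$ be the set of wrong vertices left after the first phase, and let $i\in\mathcal B'$ be a row. The vector $(\langle u_i-u_i^*,v_j^*\rangle)_j$ is a nonzero element of $\mathrm{row}(L)$. It is therefore nonzero on edges at $i$ of total weight at least $\theta\pi_i$. Each such edge is violated or leads to a wrong column. Since $i$ was not erased, $w(i,\mathcal B')\ge\theta\pi_i/2$.

The same holds for columns. Summing gives $w(\mathcal B')\ge\theta\mu(\mathcal B')/4$, and (3) forces $\mathcal B'=\emptyset$.

*Refilling succeeds.* By (3), any nonempty erased set $\mathcal D$ contains a vertex $v$ with $w(v,\mathcal D)<\theta\mu(v)$. By the margin, the vectors of its unerased neighbors span $\mathbb R^r$. These vectors are correct, so the linear system for $v$ has the true vector as its unique solution. ∎

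### 5.4 Proofs of Theorem 4.1 and Corollary 4.1

We may assume $\lambda\ge p/(2Cr)$. Indeed, at that value the conclusion already forces $S^c$ and $T^c$ to be empty. So $K$ is polynomially bounded.

*Number of steps.* By the matrix determinant lemma, multiplying $a_i$ by $t$ changes $\Phi$ by
$$(t-1)e_i+\log\big(1+(t-1)\ell_i\big)-K\pi_i\log t\ \le\ (t-1)(e_i+\ell_i)-K\pi_i\log t .$$
Each move in Step 2 therefore decreases $\Phi$ by at least $0.3Kp$. By Lemma 5.5, each pass through Steps 4–6 decreases $\Phi$ by at least $4000r$. The potential is nonnegative, and its initial value is polynomially bounded. So the algorithm stops after polynomially many steps.

*Accuracy.* At termination, $E\le10^4r$ and $\sum_i\ell_i\le k$. Every row with $a_i<\tau$ has load at least $K\pi_i/3$. These rows therefore have measure at most
$$3(E+k)/K\le3.3\cdot10^{14}\lambda r,$$
and likewise for columns.

Take $S_0,T_0$ from Lemma 5.3, applied to the final state as in the proof of Lemma 5.5. Let $S=\{i\in S_0:a_i=\tau\}$ and $T=\{j\in T_0:b_j=\tau\}$. Their complements have measure at most $C\lambda r$, and
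$$\tau^2\sum_{i\in S,\,j\in T}\pi_i\rho_j(X_{ij}-L_{ij})^2\le1.01^2(\sqrt E+\sqrt r)^2\le2\cdot10^4r .$$
Since $\tau^{-2}<4\delta^2/r$, the stated error bound follows.

*Finite precision.* The tests in Steps 2 and 3 are exact rational computations. In particular, the $\ell_i$ are the diagonal entries of a matrix that is diagonally similar to a rational one.

All terms of $\Phi$ are nonnegative. So $E$, $\log(1+\|\tilde X\|^2)$, $\log(\tau/a_i)$ and $\log(\tau/b_j)$ remain polynomially bounded throughout. The numbers in Steps 4–6 are thus at most exponentially large, and $\Phi$ has an at most exponential Lipschitz constant in the factors of $X$.

Eigendecompositions of rational matrices can be computed to exponentially small error in polynomial time. The same holds for the convex program of Step 5, whose feasible set is bounded and contains a ball [22]. The proof of Lemma 5.5 allows a suboptimal solution of that program. We store $X$ as a product of two factors with $k$ columns, rounded to a fixed polynomial number of bits. This number is chosen so that the errors in one pass perturb $\Phi$ by at most $1$. The rank bound and the progress per pass are preserved, and Theorem 4.1 follows. ∎

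For Corollary 4.1, take $\delta=10^{-3}\,p\,2^{-2\beta}$. Every entry on $S\times T$ then has error less than $2^{-2\beta}/2$. Distinct fractions with denominators at most $2^\beta$ differ by at least $2^{-2\beta}$, so continued fractions recover these entries exactly. Entries with no such fraction nearby are set to zero. ∎

### 5.5 Proofs of Theorems 3.1 and 4.2

Put $\eta=C\lambda r\le\theta/16$. Summing the inequalities in Definition 3.2 shows that
$$\text{every nonzero vector in }\mathrm{col}(L)\text{ or }\mathrm{row}(L)\text{ has support of measure at least }\theta.\tag{4}$$

**Proof of Theorem 3.1.** Let $L'$ have rank at most $r$ and agree with $L$ on $\Omega$. Apply Lemma 5.3 to the matrix with entries $\sqrt{\pi_i\rho_j}\,(L-L')_{ij}$, whose $\Omega$-norm is zero. It shows that $L'=L$ on a set $S\times T$ with $\pi(S^c),\rho(T^c)\le\eta$.

By (4), $L_{S,T}$ has rank $r$. Choose $I\subseteq S$ and $J\subseteq T$ such that $L_{I,J}$ is a nonsingular $r\times r$ matrix. Then
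$$L=L_{:,J}\cdot L_{I,J}^{-1}L_{I,:},\qquad L'=L'_{:,J}\cdot L_{I,J}^{-1}L'_{I,:}.$$
Regard the first factorization as the true one and the second as a candidate. Only vertices outside $S$ and $T$ can be wrong, and their mass is at most $2\eta\le\theta/8$. No edge is violated, so nothing is erased. By Lemma 5.6, no vertex is wrong, and $L'=L$. ∎

**Proof of Theorem 4.2.** Let $X$ be the matrix from Corollary 4.1, so that $X=L$ on an unknown set $S\times T$. A *trial* starts with $I=J=\emptyset$ and repeats the following $r$ times.

1. Form the Schur complement $G=X-X_{:,J}X_{I,J}^{-1}X_{I,:}$, which is $X$ in the first round.
2. Call a row *eligible* if its support in $G$ has $\rho$-measure at least $\theta/2$. Draw $i$ from $\pi$ conditioned on being eligible.
3. Draw $j$ from $\rho$ conditioned on $G_{ij}\ne0$, and add $i$ to $I$ and $j$ to $J$.

The matrix $X_{I,J}$ stays nonsingular, because $G_{ij}\neq0$.

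Suppose that $I\subseteq S$, $J\subseteq T$ and $|I|<r$. On $S\times T$, the matrix $G$ agrees with the corresponding Schur complement $G^*$ of $L$. The matrix $G^*$ is nonzero, and its column and row spaces lie in those of $L$. By (4), its nonzero rows have measure at least $\theta$, and each of them has support of measure at least $\theta$.

A row of $S$ is therefore eligible exactly when it is nonzero in $G^*$. The eligible rows have measure at least $\theta-\eta$ inside $S$ and at most $\eta$ outside it. Hence $i\in S$ with probability at least $1-\eta/\theta$. Given this, the same calculation shows that $j\in T$ with probability at least $1-\eta/\theta$. All the choices of a trial thus lie in $S$ and $T$ with probability at least
$$(1-\eta/\theta)^{2r}\ge\exp(-3\eta r/\theta).$$

In that event, the factors $X_{:,J}$ and $X_{I,J}^{-1}X_{I,:}$ agree with $L_{:,J}$ and $L_{I,J}^{-1}L_{I,:}$ on $S$ and $T$. The procedure of Lemma 5.6 then recovers the latter factors in polynomial time.

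We abandon a trial if a step cannot be carried out, or if it exceeds the time bound obeyed by successful trials. We accept its result only if the product of the factors agrees with the observations. By Theorem 3.1, an accepted result equals $L$. The expected number of trials is at most $\exp(3C\lambda r^2/\theta)$. ∎

### 5.6 Proof of Theorem 3.2

Let $\Omega$ consist of the off-diagonal positions of an $n\times n$ matrix, with uniform weights. A direct calculation gives $\lambda(w)=1/(n-1)$.

For the first claim, compare the zero matrix with the matrix that has ones in the first $r$ diagonal positions. They agree on $\Omega$. For one of them, any given output errs by at least $1/2$ in at least $r/2$ diagonal positions. Excluding these positions takes at least $r/2$ rows and columns, of total measure at least $r/(2n)\ge\lambda r/4$.

For the second claim, let $P$ be the orthogonal projection onto the column space of a $2r\times r$ Vandermonde matrix with distinct nodes. Pad $P$ and $P-I_{2r}$ with zeros to size $n\times n$. The two matrices have rank $r$ and agree on $\Omega$. Every nonzero vector in $\mathrm{col}(P)=\mathrm{row}(P)$ has at least $r+1$ nonzero coordinates, and each row or column of the pattern misses only one position. So the margin is at least $r/(n-1)=\lambda r$. ∎

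Replacing every entry by a square block gives arbitrarily large examples with the same $\lambda$.

## 6 Conclusion

The second singular value of a fixed pattern determines, up to a constant factor in the worst case, how much of an arbitrary low-rank matrix can be recovered. A deterministic polynomial-time algorithm attains this bound. The isomeric condition of [1], with a margin of the same order, determines the remaining entries.

The results have three limitations. The constants are far too large for practical use. At the optimal margin, full recovery is proved to take polynomial time only for logarithmic rank, and we do not know whether the exponential factor in Theorem 4.2 can be removed. Finally, the theorems say nothing when $\lambda r$ is large. This excludes narrow banded patterns, and on sparse regular patterns it requires degree of order $r^2$.
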